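\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Mg}{\overline{\mathcal{M}}_g}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Characters of curves with $\GG_m$-action]{Characters of curves with $\GG_m$-action\\ from Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alper, Fedorchuk, and Smyth that determines the characters and $\alpha$-values of curves with ADE, toric, and monomial Gorenstein singularities, of their dangling variants, and of ribbons. Each character is a sum over fixed points of one Laurent coefficient of a Hilbert series, so no pluricanonical bases or smoothings are needed. We also recover the agreement of these characters with intersection numbers on families of stable limits.
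\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hassett--Keel program seeks to describe each log canonical model
\[
\overline{M}_g(\alpha)=\Proj\bigoplus_{d\ge0}\HH^0\bigl(\Mg,\lfloor d(K+\alpha\delta)\rfloor\bigr)
\]
as a moduli space of curves. Alper, Fedorchuk, and Smyth \cite{AFS} found a numerical test for the value of $\alpha$ at which a curve $C$ with a $\GG_m$-action $\eta$ can enter. Suppose that $C$ belongs to a moduli stack on which a positive multiple of $K+\alpha\delta=13\lambda-(2-\alpha)\delta$ is pulled back from $\overline{M}_g(\alpha)$. Then $\eta$ acts trivially on the fiber of this line bundle at $[C]$. If $\chi_\lambda$ and $\chi_\delta\neq0$ are its weights on the fibers of $\lambda$ and $\delta$, it follows that $\alpha$ equals
\[
\alpha(C,\eta):=2-13\chi_\lambda/\chi_\delta .
\]
The main result of \cite{AFS} evaluates these characters for ADE, toric, and monomial Gorenstein singularities, for dangling variants, and for ribbons \cite[Tables 1 and 2]{AFS}. We restate it as Theorem \ref{T:main}. A companion result \cite[Theorem 5.2]{AFS} identifies characters with intersection numbers.

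The original proof goes through the curves one type at a time, constructing eigenbases of $\HH^0(C,\omega_C)$ and $\HH^0(C,\omega_C^2)$. It uses Rosenlicht differentials for reduced curves and transition functions for ribbons. The closed formulas for toric singularities come from a result on the Frobenius problem and from stable reduction of a pencil of plane curves. Chen and Yu \cite[Sections 2--4]{CY} have since given a uniform method for reduced smoothable singularities. They construct a test configuration from a smooth curve with a holomorphic differential, and read the weights from the resulting filtration. Formulas from both papers are used in recent work of Tasin and Viviani \cite{TV}.

Our proof has two steps. A Mayer--Vietoris sequence writes the graded Euler characteristic of $\omega_C^m$, up to a constant, as a sum of shifted Hilbert series, one for each fixed point. Expanding these series at $t=1$ gives the characters. For instance, a point $f(x,y)=0$ at which $x,y,f$ have degrees $u,v,d$ contributes
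\[
\frac{d(d-u-v)^2}{uv}\ \text{ to }\ 12\chi_\lambda-\chi_\delta,
\qquad
\frac{d(d-u)(d-v)}{uv}\ \text{ to }\ \chi_\delta,
\]
whether or not $f$ is reduced. This one calculation serves for ADE and toric singularities, dangling branches, chains, and ribbons. We never have to decide which differentials extend to the complete curve, nor to deform it.

The tools are classical. The first step is the one-dimensional case of the Lefschetz formula for coherent sheaves \cite{BFQ,Thomason}. We prove it directly by annihilating a periodic series, a device familiar from proofs of Brion's formula for polytopes; see \cite{BHS}. The second step follows Brown and Shiue \cite{BS}, who summed the gaps of a semigroup with two generators by differentiating a generating function at $1$.

The proof of Theorem \ref{T:main} occupies Section \ref{S:computations}. The last two sections treat the comparison with intersection theory. Section \ref{S:comparison} proves \cite[Theorem 5.2]{AFS}; here the original argument was already short, and we only replace its appeal to the freeness of graded projective modules by Lemma \ref{L:cone}. Section \ref{S:families} realizes the characters of plane singularities on families of stable limits, with one construction in place of the separate ones in \cite[Section 6]{AFS}. No result of \cite{AFS} or \cite{CY} is used in the proofs.

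\subsection{Notation}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. We grade a representation of $\GG_m$ by giving \emph{degree} $j$ to the vectors of weight $-j$. For a function or differential $f$, this means $\eta(\tau)^*f=\tau^jf$. The Hilbert series of a graded vector space $M$ is $[M]=\sum_j(\dim M_j)t^j$. For a rational function $P(t)$, put
\[
\wt P=\text{the coefficient of $s$ in the Laurent expansion of $P(e^{-s})$ at $s=0$}.
\]
This is linear in $P$ and changes sign under $t\mapsto t^{-1}$. If $M$ is finite-dimensional, then $\wt[M]$ is the weight of $\det M$.

For a line bundle $\cL$ defined near $[C]$ on the stack of curves, the \emph{character} $\chi_\cL=\chi_\cL(C,\eta)$ is the weight of $\eta$ on $\cL|_{[C]}$. For families $\pi$ of complete Gorenstein curves, put
\[
\lambda_m=\det R\pi_*\omega_\pi^m,\qquad \lambda=\lambda_1,\qquad
\kappa=\lambda_2-\lambda,\qquad \delta=13\lambda-\lambda_2 .
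\]
Thus $12\lambda=\kappa+\delta$. By Mumford's relations \cite{Mumford}, $\kappa$ and $\delta$ extend the usual classes on $\Mg$. We abbreviate $\chi_{\lambda_m}$ to $\chi_m$, so that
\[
\chi_m=\wt\bigl([\HH^0(C,\omega_C^m)]-[\HH^1(C,\omega_C^m)]\bigr).
\]
The term $\HH^1$, which is omitted in \cite{AFS}, contributes nothing for the curves considered there. Indeed, if $C$ is connected and reduced with $\omega_C$ ample, its dual $\HH^0(C,\omega_C^{1-m})$ consists of the constants for $m=1$ and vanishes for $m\ge2$. The same holds for a ribbon of genus $g\ge2$, whose structure sheaf is an extension of $\cO_{\PP^1}$ by $\cO_{\PP^1}(-g-1)$.

\section{Characters and $\alpha$-values}

\subsection{The curves and their characters}
A \emph{positive cone} is a scheme $\Spec R$ with the $\GG_m$-action given by a grading $R=\bigoplus_{j\ge0}R_j$, where $R$ is finitely generated and $R_0=\Bbbk$. Its unique fixed point is the \emph{vertex}. Inverting the action gives a \emph{negative cone}.

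A reduced Gorenstein curve singularity with $\GG_m$-action will be given as a one-dimensional positive cone $\Spec R$. The normalization of $R$ is
\[
\widetilde R=\Bbbk[z_1]\times\dots\times\Bbbk[z_n],\qquad \deg z_i=w_i>0.
\]
We scale the action so that $\gcd(w_i)=1$. Complete $\Spec R$ by adding smooth points $\infty_1,\dots,\infty_n$. For $S\subset\{1,\dots,n\}$, let $C^S$ be obtained by attaching a smooth curve $C_0$, with trivial action, nodally at the points $\infty_i$ with $i\in S$. (If $S$ is empty, so is $C_0$.) The other branches are \emph{dangling}. The characters of the singularity are those of $C^{\{1,\dots,n\}}$.

Two more kinds of curves occur in \cite{AFS}. The \emph{chain} $A_{2i+1/2j}$ is $C_0\cup E_1\cup E_2$, where the rational curve $E_1$ meets $C_0$ in a node and the rational curve $E_2$ in an $A_{2i+1}$ singularity, and the other fixed point of $E_2$ is an $A_{2j}$ singularity. In the chain $A_{2i+1/2j+1}$, this last point is instead an $A_{2j+1}$ singularity joining $E_2$ to a dangling rational curve $E_3$. We normalize the action so that the branches of the last singularity have $w=1$.

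For $1\le\ell\le g-2$, the \emph{ribbon} $C_\ell$ is glued from $\Spec\Bbbk[x,\epsilon]/(\epsilon^2)$ and $\Spec\Bbbk[y,\theta]/(\theta^2)$ by $x=y^{-1}-y^{-\ell-2}\theta$ and $\epsilon=y^{-g-1}\theta$. The action is given by
\[
\deg(y,\theta)=(1,\ell+1),\qquad \deg(x,\epsilon)=-(1,g-\ell).
\]

\begin{table}[htb]
\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c||c|}
\hline
Type & $\chi_\lambda$ & $\chi_2$ & $\chi_\delta$ & $\alpha$-value\\
\hline\hline
$A_{2k}$ & $k^2$ & $5k^2-4k+1$ & $8k^2+4k-1$ & $\frac{3k^2+8k-2}{8k^2+4k-1}$\\
$A_{2k+1}$ & $\frac{k^2+k}{2}$ & $\frac{5k^2+k}{2}$ & $4k^2+6k$ & $\frac{3k+11}{8k+12}$\\
$D_{2k+1}$ & $k^2$ & $5k^2-2k$ & $8k^2+2k$ & $\frac{3k+4}{8k+2}$\\
$D_{2k+2}$ & $\frac{k^2+k}{2}$ & $\frac{5k^2+3k}{2}$ & $4k^2+5k$ & $\frac{3k+7}{8k+10}$\\
$E_6$ & $8$ & $33$ & $71$ & $38/71$\\
$E_7$ & $7$ & $31$ & $60$ & $29/60$\\
$E_8$ & $14$ & $63$ & $119$ & $8/17$\\
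$y^3=x^6$ & $7$ & $34$ & $57$ & $23/57$\\
$y^3=x^7$ & $31$ & $152$ & $251$ & $99/251$\\
$y^3=x^8$ & $42$ & $211$ & $335$ & $124/335$\\
\hline
monomial, $k$ gaps with sum $\beta$ & $\beta$ & $\beta+(2k-1)^2$ & $12\beta-(2k-1)^2$ & $\frac{11\beta-2(2k-1)^2}{12\beta-(2k-1)^2}$\\
elliptic $n$-fold point & $1$ & $n+1$ & $12-n$ & $\frac{11-2n}{12-n}$\\
\hline
ribbon $C_\ell$, \ $\nu=\ell-\frac{g-1}{2}$ & $g\nu$ & $(5g-4)\nu$ & $(8g+4)\nu$ & $\frac{3g+8}{8g+4}$\\
\hline
\end{tabular}
\medskip
\caption{Characters. The last column applies when $\chi_\delta\ne0$.}
\label{Tab:characters}
\end{table}

\begin{thm}[Alper--Fedorchuk--Smyth]\label{T:main}
The characters listed in Table \ref{Tab:characters} hold. Moreover:
\begin{enumerate}
\item For $q,r$ coprime, the toric singularity $x^{qn}=y^{rn}$ has
\[
\chi_\delta=qrn(qn-1)(rn-1)-n,\qquad 12\chi_\lambda=\chi_\delta+n(qrn-q-r)^2 .
\]
\item Passing from $C^{\{1,\dots,n\}}$ to $C^S$ preserves $\chi_\lambda$, lowers $\chi_2$ by $\sum_{i\notin S}w_i$, and raises $\chi_\delta$ by the same amount.
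\item The chains have
\begin{align*}
A_{2i+1/2j}:&\quad \chi_\lambda=j^2-\tfrac{i^2+i}{2}, & \chi_\delta&=8j^2+4j-4i^2-6i-1,\\
A_{2i+1/2j+1}:&\quad \chi_\lambda=\tfrac{j^2+j-i^2-i}{2}, & \chi_\delta&=4j^2+6j-4i^2-6i+1.
\end{align*}
\end{enumerate}
\end{thm}

Parts (2) and (3) contain \cite[Table 2]{AFS}, where every dangling branch has $w_i=1$.

\subsection{Contributions of fixed points}\label{S:local}
All of these curves have the form $C=X\cup C_0$, where $C_0$ is smooth (or empty) with trivial action and meets $X$ in a set $\Sigma$ of nodes, and where $X$ has finitely many fixed points $p$ and is covered by invariant open sets $U_p=\Spec R_p$, each a cone with vertex $p$.

Let $C$ be any complete Gorenstein curve of this form. When $U_p$ is positive, define a pair $(\kappa_p,\delta_p)$ by any of the following rules that applies.
\begin{enumerate}
\item[(a)] If $p\in\Sigma$, so that $U_p=\Aff^1$ with a coordinate of some degree $w$, put $(\kappa_p,\delta_p)=(0,w)$.
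\item[(b)] If $p\notin\Sigma$ and $R_p=\Bbbk[x,y]/(f)$, with $x,y,f$ of positive degrees $u,v,d$, put
\[
\kappa_p=\frac{d(d-u-v)^2}{uv},\qquad \delta_p=\frac{d(d-u)(d-v)}{uv}.
\]
Taking $f=y$, a smooth point with a coordinate of degree $w$ gets $(w,0)$.
\item[(c)] If $p\notin\Sigma$ and $R_p$ is reduced, with branch degrees $w_1,\dots,w_n$, let $b_1,\dots,b_k$ be the degrees of a homogeneous basis of $\widetilde R_p/R_p$, and put
\[
\kappa_p=\frac{(2k-n)^2}{\sum 1/w_i},\qquad \delta_p=12\sum b_j+\sum w_i-\kappa_p .
\]
\end{enumerate}
When $U_p$ is negative, take minus the pair assigned to the inverse action. The proof below shows that (b) and (c) agree when both apply.

\begin{prop}\label{P:local}
For every $m\ge1$,
\[
\chi_m=\sum_p\left(\frac{\kappa_p+\delta_p}{12}+\binom m2\kappa_p\right).
\]
In particular, $(\chi_\kappa,\chi_\delta)=\sum_p(\kappa_p,\delta_p)$.
\end{prop}

\section{Character computations}\label{S:computations}

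\subsection{Reducing to the fixed points}

\begin{lem}\label{L:cone}
The only invariant open neighborhood of the vertex of a cone is the whole cone. Every equivariant line bundle on a cone has a nowhere vanishing homogeneous section.
\end{lem}

\begin{proof}
The complement of such a neighborhood is cut out by a homogeneous ideal that does not vanish at the vertex, and this ideal must contain a non-zero constant. For the second claim, some section is non-zero at the vertex, and hence so is one of its homogeneous components. Apply the first claim to the locus where this component is non-zero.
\end{proof}

\begin{lem}\label{L:sum}
For $X$ as in Section \ref{S:local} and an equivariant line bundle $L$ on $X$, there is an equality of rational functions
\[
[\HH^0(X,L)]-[\HH^1(X,L)]=\sum_p[\HH^0(U_p,L)].
\]
\end{lem}

\begin{proof}
Every point of a positive cone tends to the vertex as $\tau\to0$. So the positive cones $U_p$ are disjoint, and their union $U_+$ is affine. The same goes for the union $U_-$ of the negative cones. With $W=U_+\cap U_-$, the Mayer--Vietoris sequence
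\[
0\to\HH^0(X,L)\to\bigoplus_p\HH^0(U_p,L)\to\HH^0(W,L)\to\HH^1(X,L)\to0
\]
is finite-dimensional in each degree. It gives an identity of doubly infinite series
\begin{equation}\label{E:MV}
[\HH^0(X,L)]-[\HH^1(X,L)]=\sum_p[\HH^0(U_p,L)]-[\HH^0(W,L)].
\end{equation}
By Noether normalization, $R_p$ is finite over $\Bbbk[h_p]$ for some homogeneous $h_p$, which vanishes only at $p$. Taking powers, we may assume that all $h_p$ have degree $\pm N$ for one $N>0$. Then $(1-t^N)[\HH^0(U_p,L)]$ is a Laurent polynomial. Since $W$ contains no vertex, the $h_p$ of the positive cones define a unit of degree $N$ on $W$, and therefore $(1-t^N)[\HH^0(W,L)]=0$. Multiplying \eqref{E:MV} by $1-t^N$ thus gives an identity of Laurent polynomials in which $W$ does not appear. Divide it by $1-t^N$ in $\mathbb{Q}(t)$.
\end{proof}

\subsection{Computing the local terms}

\begin{proof}[Proof of Proposition \ref{P:local}]
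The restriction $\omega_C^m\to\omega_X(\Sigma)^m$ is surjective with kernel $\omega_{C_0}^m((m-1)\Sigma)$, on which $\GG_m$ acts trivially. So $\chi_m$ may be computed from the cohomology of $\omega_X(\Sigma)^m$. By Lemma \ref{L:cone}, $\omega_X(\Sigma)$ has a homogeneous generator on $U_p$, say of degree $-a_p$. Lemma \ref{L:sum} gives
\[
\chi_m=\sum_p\wt\bigl(t^{-ma_p}[R_p]\bigr).
\]
We evaluate the summand at $p$. It changes sign when the action is inverted, so we may assume that $U_p$ is positive. Write $a=a_p$ and $t=e^{-s}$, and note that
\begin{equation}\label{E:expand}
\frac1{1-t^w}=\frac{e^{ws/2}}{ws}\Bigl(1-\frac{w^2s^2}{24}+O(s^4)\Bigr)=\frac1{ws}+\frac12+\frac{ws}{12}+O(s^2).
\end{equation}

(a) The generator is $dz/z$, so $a=0$. The summand is $\wt\frac1{1-t^w}=\frac{w}{12}$.

(b) By adjunction, the generator is the residue of $dx\wedge dy/f$, so $a=d-u-v$. By \eqref{E:expand},
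\[
t^{-ma}[R_p]=\frac{t^{-ma}(1-t^d)}{(1-t^u)(1-t^v)}
=\frac{d}{uvs}\,e^{(m-\frac12)as}\Bigl(1+\frac{d^2-u^2-v^2}{24}s^2+O(s^4)\Bigr).
\]
The coefficient of $s$ is
\[
\frac{d}{uv}\left(\binom m2a^2+\frac{3a^2+d^2-u^2-v^2}{24}\right).
\]
This equals $\binom m2\kappa_p+(\kappa_p+\delta_p)/12$, because $a^2+d^2-u^2-v^2=2(d-u)(d-v)$.

(c) Put $\rho=\sum1/w_i$. On the $i$-th branch, the generator is a non-zero multiple of $z_i^{-a/w_i}dz_i/z_i$, which has order $a/w_i-1$ at infinity. The completion of $U_p$ by $n$ smooth points has arithmetic genus $k-n+1$, so these orders add up to $2k-2n$. Hence $a\rho=2k-n$ and $\kappa_p=a^2\rho$. By \eqref{E:expand},
\[
[R_p]=\sum_i\frac1{1-t^{w_i}}-\sum_jt^{b_j}
=\frac\rho s-\frac{a\rho}2+\frac{\kappa_p+\delta_p}{12}\,s+O(s^2).
\]
After multiplication by $e^{mas}$, the coefficient of $s$ is $\binom m2a^2\rho+(\kappa_p+\delta_p)/12$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
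It remains to substitute into Proposition \ref{P:local}, using $\chi_\lambda=(\chi_\kappa+\chi_\delta)/12$ and $\chi_2=\chi_\lambda+\chi_\kappa$.

\subsubsection*{Dangling branches}
On $C^S$, let $p$ be the vertex of the singularity. The point $\infty_i$ contributes $-(0,w_i)$ if $i\in S$, and $-(w_i,0)$ otherwise. Therefore
\begin{equation}\label{E:atom}
\chi_\kappa(C^S)=\kappa_p-\sum_{i\notin S}w_i,\qquad \chi_\delta(C^S)=\delta_p-\sum_{i\in S}w_i .
\end{equation}
This proves (2).

\subsubsection*{Plane singularities}
Take $u,v$ coprime. A branch $x=0$ has $w=v$, and a branch $y=0$ has $w=u$. Any other branch is parameterized by $(c_1z^u,c_2z^v)$ and has $w=1$. Rule (b) gives Table \ref{Tab:local}. With \eqref{E:atom}, this yields (1) and the first ten rows of Table \ref{Tab:characters}.

\begin{table}[htb]
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c||c|c|}
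\hline
Equation & $(u,v,d)$ & $w_i$ & $\kappa_p$ & $\delta_p$\\
\hline\hline
$A_{2k}$: $y^2-x^{2k+1}$ & $(2,2k+1,4k+2)$ & $1$ & $(2k-1)^2$ & $8k^2+4k$\\
$A_{2k+1}$: $y^2-x^{2k+2}$ & $(1,k+1,2k+2)$ & $1,1$ & $2k^2$ & $4k^2+6k+2$\\
$D_{2k+1}$: $x(y^2-x^{2k-1})$ & $(2,2k-1,4k)$ & $2k-1,1$ & $4k^2-2k$ & $8k^2+4k$\\
$D_{2k+2}$: $x(y^2-x^{2k})$ & $(1,k,2k+1)$ & $k,1,1$ & $2k^2+k$ & $4k^2+6k+2$\\
$E_6$: $y^3-x^4$ & $(3,4,12)$ & $1$ & $25$ & $72$\\
$E_7$: $y(y^2-x^3)$ & $(2,3,9)$ & $2,1$ & $24$ & $63$\\
$E_8$: $y^3-x^5$ & $(3,5,15)$ & $1$ & $49$ & $120$\\
$y^3-x^6$ & $(1,2,6)$ & $1,1,1$ & $27$ & $60$\\
$y^3-x^7$ & $(3,7,21)$ & $1$ & $121$ & $252$\\
$y^3-x^8$ & $(3,8,24)$ & $1$ & $169$ & $336$\\
$x^{qn}-y^{rn}$ & $(r,q,qrn)$ & $1,\dots,1$ & $n(qrn-q-r)^2$ & $qrn(qn-1)(rn-1)$\\
\hline
\end{tabular}
\medskip
\caption{Rule (b) for the plane singularities.}
\label{Tab:local}
\end{table}

\subsubsection*{Monomial singularities and elliptic points}
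Here every $w_i$ is $1$, so rule (c) and \eqref{E:atom} give
\[
\chi_\lambda=\sum b_j,\qquad \chi_\kappa=(2k-n)^2/n .
\]
For a monomial unibranch singularity, $n=1$ and the $b_j$ are the gaps of its semigroup. An elliptic $n$-fold point, $n\ge3$, consists of $n$ general lines through the origin of $\Aff^{n-1}$. Its Hilbert function is $1,n-1,n,n,\dots$, so $k=n$ and $\sum b_j=1$. This gives the next two rows.

\subsubsection*{Chains}
The signs of the cones alternate along the chain. Summing from the attaching node outwards, we find that $(\chi_\kappa,\chi_\delta)$ equals
\begin{align*}
&(0,1)-(2i^2,\,4i^2+6i+2)+\bigl((2j-1)^2,\,8j^2+4j\bigr) &&\text{for }A_{2i+1/2j},\\
&(0,1)-(2i^2,\,4i^2+6i+2)+(2j^2,\,4j^2+6j+2)-(1,0) &&\text{for }A_{2i+1/2j+1}.
\end{align*}
This proves (3).

\subsubsection*{Ribbons}
Put $v=\ell+1$ and $v'=g-\ell$, so that $v+v'=g+1$ and $v-v'=2\nu$. The positive chart $\theta^2=0$ has degrees $(1,v,2v)$ and contributes $\bigl(2(v-1)^2,\,4v^2-2v\bigr)$ by rule (b). The negative chart contributes minus the same expression in $v'$. Hence
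\begin{align*}
\chi_\kappa&=2(v-v')(v+v'-2)=(4g-4)\nu,\\
\chi_\delta&=(v-v')(4v+4v'-2)=(8g+4)\nu .
\end{align*}
This gives the last row and completes the proof. \qed

\begin{remark}
For $A_{5/6}$, part (3) gives $(\chi_\lambda,\chi_\delta)=(6,55)$, in agreement with \cite[Table 2]{AFS}. Its $\alpha$-value is therefore $32/55$, although Table 3 of that preprint lists it under $5/9$.
\end{remark}

\section{Characters and intersection numbers}\label{S:comparison}

Let $V=\Spec A$ be a positive cone carrying an equivariant family of complete curves, with fiber $(C,\eta)$ over the vertex. In \cite[Theorem 5.2]{AFS}, $V$ is the space $\Def^-(C)$ of negative deformations. Let $\cO(j)$ be the line bundle on $[V/\GG_m]$ given by the graded module $A(j)$. For a complete curve $B\to[V/\GG_m]$, put $\deg B=\cO(1)\cdot B$.

\begin{thm}[Alper--Fedorchuk--Smyth]\label{T:comparison}
For every line bundle $\cL$ defined near $[C]$ on the stack of curves, and every complete curve $B\to[V/\GG_m]$,
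\[
\cL\cdot B=\chi_\cL(C,\eta)\deg B .
\]
This applies to $\lambda_m$ when $C$ is Gorenstein, and to the boundary divisors $\delta_i$ when they are Cartier near $[C]$.
\end{thm}

\begin{proof}
By Lemma \ref{L:cone}, the pullback of $\cL$ is defined on all of $V$ and has a homogeneous generator. Restriction to the vertex shows that this generator has degree $-\chi_\cL$. So the pullback is $\cO(\chi_\cL)$.
\end{proof}

\begin{remark}
Our sign matches the tables of \cite{AFS}. Their Theorem 5.2 reads $\chi_\cL=-\cL\cdot B/\deg B$, which is the same identity for $\eta^{-1}$, the subgroup acting on $A_j$ with weight $j$. One may divide by $\deg B$ whenever $B$ is integral and its image is not a point: some homogeneous function of positive degree then vanishes at a point of $B$ but not on all of $B$, so $\deg B>0$.
\end{remark}

\section{Families of stable limits}\label{S:families}

\begin{prop}\label{P:families}
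Let $f(x,y)$ be reduced and weighted homogeneous with $d>u+v$. Suppose that the associated curve $C^S$ has genus $g$ and ample dualizing sheaf. Then there is a family $B=\PP^1\to\Mg$ of stable limits of $C^S$ with
\[
\lambda\cdot B=\chi_\lambda(C^S),\qquad \delta\cdot B=\chi_\delta(C^S).
\]
In particular, $(K+\alpha\delta)\cdot B$ vanishes at the $\alpha$-value of $C^S$.
\end{prop}

\begin{proof}
Let $V$ be the affine space of polynomials
\[
F=f+\sum_{ui+vj<d}c_{ij}x^iy^j .
\]
It is a positive cone, with $\deg c_{ij}=d-ui-vj$. Homogenizing $F$ gives an equivariant flat family of curves in $\PP(u,v,1)$. Every fiber meets the line at infinity in the same $n$ points. As $f$ is reduced, the affine cone over the fiber is smooth above these points, so the fiber is normal, and hence smooth, at them. Attach $C_0\times V$ along the sections indexed by $S$. We obtain an equivariant family of Gorenstein curves $C_F$ with central fiber $C^S$. Ampleness is an open condition, so every $\omega_{C_F}$ is ample by Lemma \ref{L:cone}.

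Thus $C_F$ is stable unless the equations
\[
F=F_x=F_y=0,\qquad F_{xy}^2=F_{xx}F_{yy}
\]
hold at some point of $\Aff^2$. Given that point and the other coefficients, they leave at most two choices for $(c_{00},c_{10},c_{01},c_{11})$. The closed invariant locus $Z\subset V$ of curves that are not stable therefore has codimension at least $4-2=2$.

The substitution $c_{ij}=\xi_{ij}^{\,d-ui-vj}$, with $\deg\xi_{ij}=1$, is a finite equivariant cover of $V$. It induces a map $\PP^{\dim V-1}\to[V/\GG_m]$ that pulls $\cO(1)$ back to $\cO(1)$. A general line $B$ misses the preimage of $Z$ and has $\deg B=1$. Theorem \ref{T:comparison} gives its intersection numbers.

Finally, let $F\notin Z$. The pair $(C_F,C_F)$ lies in the closure of the diagonal of $\mathcal{M}_g$, and it specializes to $(C^S,C_F)$ along the orbit of $F$. So $C_F$ is a stable limit of $C^S$.
\end{proof}

\end{document}
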